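\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cat}{\operatorname{Cat}}

\begin{document}

\title{On tilings of $\Z^{n}$ by limited magnitude error balls $\mathcal{B}(n,t,1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perfect codes for $t$ errors of magnitude one are the tilings of $\Z^n$ by the ball $\mathcal{B}(n,t,1,1)$. Zhang, Lian and Ge determined when a lattice tiling exists for $t=2$. We remove both restrictions: for $2\le t\le n-1$, a tiling exists if and only if $(n,t)=(11,2)$. We also show that $\mathcal{B}(11,2,1,1)$ has a non-lattice tiling which is not periodic modulo $3$.
\end{abstract}

\begin{IEEEkeywords}
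Tiling, perfect code, limited magnitude errors, ternary Golay code.
\end{IEEEkeywords}

\section{Introduction}
The limited magnitude error model describes channels, such as flash memory \cite{CSBB10}, in which the symbols are integers and an error moves a symbol by a bounded amount. If at most $t$ of $n$ symbols are affected, the possible errors form the ball
\[\mathcal{B}(n,t,k_{+},k_{-})=\{a\in\Z^n:\ -k_{-}\le a_i\le k_{+}\text{ for all }i,\ \mathrm{wt}(a)\le t\},\]
where $\mathrm{wt}$ is the Hamming weight. A set $C\subseteq\Z^n$ is a perfect code when the translates of this ball by the elements of $C$ tile $\Z^n$. Linear perfect codes correspond to lattice tilings.

For $t=1$ these balls are the crosses, semi-crosses and quasi-crosses, which have a large literature; see \cite{SS94,S12}. For $t\ge2$, Wei and Schwartz \cite{WS22} constructed lattice tilings from perfect codes in the Hamming metric, among them a tiling by $\mathcal{B}(11,2,1,1)$. They also proved nonexistence results for arbitrary tilings, which do not apply when $k_+=k_-=1$. Zhang, Lian and Ge \cite{ZLG} proved that $n=11$ is the only dimension $n\ge3$ with a lattice tiling by $\mathcal{B}(n,2,1,1)$. Leung, Tao, Wang and Zhang \cite{LTWZ} treated several families of lattice tilings with $t=2$ and $k_+>k_-$. Recently, Xiao \cite{X26} excluded lattice tilings by $\mathcal{B}(n,t,k,k)$ for $n$ in certain residue classes. For example, his computations exclude about $15\%$ of the dimensions for $\mathcal{B}(n,3,1,1)$.

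We settle the existence problem for $\mathcal{B}(n,t,1,1)$ for all $n$ and $t$, without assuming linearity or periodicity. The cube ($t=n$) and the cross ($t=1$) always tile, the latter by the lattice $\{x:\sum_i ix_i\equiv0\pmod{2n+1}\}$. The remaining cases are covered by our main result.

\begin{theorem}\label{main}
Let $2\le t\le n-1$. Then $\Z^n$ can be tiled by translates of $\mathcal{B}(n,t,1,1)$ if and only if $(n,t)=(11,2)$.
\end{theorem}

In the exceptional case, dropping the lattice assumption does produce new tilings.

\begin{theorem}\label{eleven}
Every tiling of $\Z^{11}$ by $\mathcal{B}(11,2,1,1)$ is invariant under $6\Z^{11}$. The lattice tilings are the preimages in $\Z^{11}$ of the linear codes equivalent to the ternary Golay code. There is also a tiling which is neither a translate of a lattice tiling nor invariant under $3\Z^{11}$.
\end{theorem}

The proof compares a congruence modulo $t+1$ with a second moment. For radius two this idea is due to Leung and Zhou \cite{LZ20}, and it is used in \cite{ZLG}. For Lee balls of any radius it was developed by Chen, Huang and Luo in their proof of the Golomb--Welch conjecture \cite{CHL1,CHL2}. We follow their outline, including averaging, dilation and a separate treatment of two residues. Our ball is the intersection of a Lee ball with $\{0,\pm1\}^n$, and its boundary requires different tools: a carrying operation on the centres, a formula for the second moment in terms of Catalan numbers, and a switching construction. The balls $\mathcal{B}(n,t,k,k)$ with $k\ge2$ are not settled here.

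Section~\ref{pre} sets up the notation and describes the local structure of a tiling. Section~\ref{mainsec} contains the proofs of both theorems.

\section{Preliminaries}\label{pre}
Throughout, $2\le t\le n-1$, $B=\mathcal{B}(n,t,1,1)$, and the sets $c+B$, $c\in C$, partition $\Z^n$. The elements of $C$ are \emph{centres}, and a \emph{difference} is a vector $c'-c$ with $c,c'\in C$. We write $\|v\|=\sum_i|v_i|$. The \emph{directions} are the vectors $\pm e_1,\dots,\pm e_n$, where $e_1,\dots,e_n$ is the standard basis. An entry $\pm1$ of a vector is a \emph{single}, and an entry $\pm2$ is a \emph{double}. A vector is \emph{ternary} if its entries lie in $[-1,1]$, and \emph{small} if they lie in $[-2,2]$. Let $S_k$ be the set of ternary vectors of weight $k$, and let $\sigma_k=|S_k|=2^k\binom nk$, so that
\begin{equation}\label{ratio}
k\sigma_k=2(n-k+1)\sigma_{k-1}.
\end{equation}
We also write $(j)_l=j(j-1)\cdots(j-l+1)$ and $\Cat_u=\binom{2u}{u}-\binom{2u}{u+1}$.

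We identify a finite set $A\subset\Z^n$ with the element $\sum_{v\in A}x^v$ of the group ring $\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$. For $A=\sum_vA_vx^v$ and a function $F$ on $\Z^n$, put
\[|A|=\sum_vA_v,\qquad A^{(2)}=\sum_vA_vx^{2v},\qquad (A*F)(y)=\sum_vA_vF(y+v),\qquad A[y]=(A*1_C)(y).\]
Then $(AA')[y]=\sum_vA_vA'[y+v]$. As $B=-B$, the tiling condition reads $B[y]=1$, and so $(AB)[y]=|A|$ for all $A$ and $y$.

The tilings invariant under $3\Z^n$ are exactly the preimages of the perfect ternary codes. These are known.

\begin{theorem}[\cite{T73,ZL73,P68}]\label{hamming}
If $\mathbb{F}_3^n$ contains a perfect $t$-error-correcting code in the Hamming metric, with $2\le t\le n-1$, then $(n,t)=(11,2)$. The linear codes of this kind are those equivalent to the ternary Golay code.
\end{theorem}

Part (2) of the next lemma is a case of the dilation lemma \cite{Tij95,HK18}.

\begin{lemma}\label{pack}
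\begin{enumerate}
\item[(1)] A nonzero small difference has norm at least $2t+1$.
\item[(2)] The sets $c+2B$, $c\in C$, also partition $\Z^n$. In particular, if $v\ne0$ is small and $2v$ is a difference, then $\|v\|\ge2t+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
A small vector of norm at most $2t$ lies in $B-B$: split each double, and share the singles evenly. This gives (1). Since $B^{(2)}\equiv B^2\pmod2$ and $|B|$ is odd, $B^{(2)}[y]$ is odd for every $y$, hence at least $1$. But $\sum_{b\in B}B^{(2)}[y+b]=|B|$, so $B^{(2)}[y]=1$.
\end{proof}

Every centre has a close neighbour in each direction.

\begin{lemma}\label{carry}
For each centre $c$ and direction $e$ there is a unique $w=w(c,e)$, equal to $0$ or to a direction orthogonal to $e$, such that $c^e:=c+3e+w$ is a centre. Moreover, $w(c^e,-e)=-w$.
\end{lemma}
\begin{proof}
Let $z\perp e$ be ternary with $\|z\|\le t-2$. The centre covering $c+2e+z$ has the form $c+2e+z+b$ with $b\in B$. Its difference with $c$ is nonzero and has norm at most $2t$, so it is not small. Hence this centre is
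\[c+3e+z+b',\qquad b'\in B,\quad b'\perp e,\quad \|b'\|\le t-1.\]
For $z=0$ we obtain a centre $c+3e+w$ with $w\perp e$ ternary and $\|w\|\le t-1$. Suppose that $\|w\|\ge2$. As $n-1\ge t$, we can take $z$ of weight $t-\|w\|$ with support disjoint from that of $w$. The difference $z+b'-w$ is small and has norm less than $2t$, so it is zero. Then $\|b'\|=t$, a contradiction. Uniqueness follows from Lemma~\ref{pack}(1), and it implies the last assertion.
\end{proof}

Let $v=y-c$ for a point $y$ and a centre $c$. To \emph{carry $v$ in direction $e$} is to replace $c$ by $c^e$, and thus $v$ by $v-3e-w(c,e)$. Carrying turns differences into differences. A small difference of norm $2t+1$ or $2t+2$ will be called \emph{tight}.

\begin{lemma}\label{local}
\begin{enumerate}
\item[(1)] There are no directions $e,f$ with $w(c,e)=\pm f$ and $w(c,f)=\pm e$.
\item[(2)] A difference $3e+v$, where $v\perp e$ is small and $\|v\|\le2t-1$, has at most one single.
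\item[(3)] There is no difference $4e+v$ with $v\perp e$ small and $\|v\|\le2t-2$.
\item[(4)] Let $\Delta=c'-c$ be tight, $\langle\Delta,e\rangle=2$ and $w=w(c,e)$. Then $\langle\Delta,w\rangle\in\{0,-1\}$, and $\Delta-3e-w$ is tight.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise $c^e-c^f=2v$ with $v\ne0$ small and $\|v\|\le4$, contrary to Lemma~\ref{pack}(2).

(2) Carrying in direction $e$ gives a difference $v-w$ of norm at most $2t$. If it is zero, we are done. Otherwise it is not small, so $w$ has changed a double of $v$ into $\pm3$. The new difference has the same form, the same number of singles and a smaller norm, and we conclude by induction.

(3) Carrying gives the nonzero difference $e+v-w$ of norm at most $2t$. Again $w$ has changed a double into $\pm3$. By (2), $v$ has no single. So $4e+v$ is twice a small vector of norm at most $t+1$, contrary to Lemma~\ref{pack}(2).

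(4) The difference $\Delta'=\Delta-3e-w$ satisfies $\langle\Delta',e\rangle=-1$. If $\langle\Delta,w\rangle>0$, then $\Delta'$ is small of norm at most $2t$, which is impossible. If $\langle\Delta,w\rangle=-2$, then (2), applied to $\Delta'$, shows that $\Delta$ has no single. This contradicts Lemma~\ref{pack}(2). In the remaining cases $\Delta'$ is small and nonzero with $\|\Delta'\|\le\|\Delta\|$, so it is tight.
\end{proof}

Call $v$ a \emph{part} of a tight difference $\Delta=c'-c$ if $\Delta=v+b$ with $b\in B$ and $\|\Delta\|=\|v\|+\|b\|$. Then $\|v\|\ge t+1$. Also $c'$ is the centre covering $c+v$, so $c$ and $v$ determine $\Delta$.

Suppose that $\langle v,e\rangle=2$, and carry both $v$ and $\Delta$ in direction $e$. By Lemma~\ref{local}(4), the new $v$ is a part of the new $\Delta$, and one of the following holds for $w=w(c,e)$:
\begin{enumerate}
\item[(i)] $w=0$, and $\|v\|$ drops by one;
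\item[(ii)] $w\ne0$ and $\langle v,w\rangle=0$, so a zero entry becomes a single;
\item[(iii)] $\langle v,w\rangle=-1$, so a single becomes a double in direction $-w$.
\end{enumerate}
In case (iii) we go on to carry the new double, and we stop as soon as (i) or (ii) occurs. This process is the \emph{chain} started at $e$. It leaves the other doubles of $v$ unchanged.

\begin{lemma}\label{chain}
If a part $v$ has at most $2t-1$ nonzero entries, then every chain started on $v$ stops. Moreover, $n\ge2t$.
\end{lemma}
\begin{proof}
Steps of type (iii) preserve the support of $v$. In an infinite chain some coordinate is carried twice, and at two consecutive such times its entries are $2$ and $-2$ in some order. The vectors at these two times differ by $\pm4$ in this coordinate, by $0$ or $\pm2$ elsewhere on the support, and by $0$ outside it. So we have a nonzero difference $2v'$ with $v'$ small and $\|v'\|\le2t$, contrary to Lemma~\ref{pack}(2).

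The centre covering a point of $c+S_{t+1}$ gives a tight difference $\Delta$, and $\Delta$ is a part of itself. If $n\le2t-1$, chains remove all its doubles. This leaves a ternary vector of weight at least $2t+1$, which is absurd.
\end{proof}

\section{Proof of the main theorem}\label{mainsec}
Let $r\in\{0,1,\dots,t\}$ be the residue of $2(n-t)$ modulo $t+1$. The plan is as follows. We define a function of mean zero which is congruent to $r$ on the boundary of each tile, so that its second moment is bounded from below. We then express the second moment through tight differences, and bound it from above by following chains. For $r=0$ the function vanishes, and we switch the tiling to a perfect ternary code. For $r\ne0$ the two bounds contradict each other; the residues $1$ and $t$ need the sharpest estimate.

The \emph{mean} of a bounded function on $C$ is the limit, along a fixed nonprincipal ultrafilter, of its averages over $C\cap[-R,R]^n$. Since $C$ has positive density, errors of size $O(R^{n-1})$ in the corresponding sums are negligible.

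Put $a_i=x_i+x_i^{-1}$, and let $B_i$ be the set of ternary vectors of weight at most $t-1$ that vanish in coordinate $i$. Define
\[D=\sum_{i}a_iB_i=\sum_{k\le t}kS_k,\qquad W=\sum_ia_i^{(2)}B_i,\qquad Y=W-D,\]
and let $V$ be the mean of $Y^2[c]$ over $c\in C$.

\begin{lemma}\label{cong}
Let $c\in C$ and $b\in B$. If $\|b\|<t$, then $Y[c+b]=0$. If $\|b\|=t$, then $Y[c+b]\ge-t$ and $Y[c+b]\equiv r\pmod{t+1}$. Moreover, $\sum_{b\in S_t}Y[c+b]=0$, and
\begin{equation}\label{lower}
V\ge r(t+1-r)\sigma_t.
\end{equation}
\end{lemma}
\begin{proof}
Adding a direction to a ternary vector creates a single, removes a single, or creates a double. Hence
\[S_1B=\sum_{k=1}^{t+1}kS_k+\sum_{k=0}^{t-1}2(n-k)S_k+W=2nB+Y+(t+1)S_{t+1}-2(n-t)S_t.\]
As $(S_1B)[y]=2n$, it follows that
\[Y[y]=2(n-t)S_t[y]-(t+1)S_{t+1}[y].\]
Let $y=c+b$. If $\|b\|<t$, then $S_t[y]=0$, and $S_{t+1}[y]=0$ by Lemma~\ref{pack}(1). If $\|b\|=t$, then $S_t[y]=1$, $D[y]=t$ and $W[y]\ge0$. This proves the first two assertions. The third holds because $(YB)[c]=|Y|=0$.

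Summing $(Y[c+b]-r)(Y[c+b]+t+1-r)\ge0$ over $b\in S_t$ gives $\sum_{b\in B}Y[c+b]^2\ge r(t+1-r)\sigma_t$. Since $Y_v=Y_{-v}$, the sum of $Y^2[c]=\sum_vY_vY[c+v]$ over $c\in C\cap[-R,R]^n$ equals $\sum_{y\in[-R,R]^n}Y[y]^2+O(R^{n-1})$. This gives \eqref{lower}.
\end{proof}

From now on, $u$ stands for $t+1-j$. A tight difference with $j$ doubles has $2u$ or $2u-1$ singles, and $j\le t$ by Lemma~\ref{pack}(2). Define
\[p_j(c)=\Cat_u\cdot|\{c'\in C:\ c'-c\text{ is tight and has exactly }j\text{ doubles}\}|,\]
and let $p_j$ be the mean of $p_j(c)$.

\begin{lemma}\label{catalan}
For every centre $c$ we have $Y^2[c]=\sum_{j=2}^t(j)_2\,p_j(c)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{cong}, $(DY)[c]=\sum_{b\in B}\|b\|\,Y[c+b]=0$. So $Y^2[c]=(W^2-D^2)[c]$, where
\[W^2-D^2=\sum_i\big(x_i^4+x_i^{-4}-a_i^{(2)}\big)B_i^2+\sum_{i\ne k}\big(a_i^{(2)}a_k^{(2)}-a_ia_k\big)B_iB_k.\]
No vector in the first sum is a difference, by Lemmas~\ref{local}(3) and \ref{pack}(1).

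Fix $i\ne k$, and let $\alpha,\beta,\gamma$ be the balls of radii $t,t-1,t-2$ in the other $n-2$ coordinates. Then
\[B=\alpha+(a_i+a_k)\beta+a_ia_k\gamma,\qquad B_iB_k=(\beta+a_k\gamma)(\beta+a_i\gamma)=\gamma B+\beta^2-\alpha\gamma.\]
The term $\gamma B$ contributes nothing, because $|a_i^{(2)}a_k^{(2)}-a_ia_k|=0$. Neither does $a_ia_k(\beta^2-\alpha\gamma)$, whose vectors are nonzero, small and of norm at most $2t$.

There remains $a_i^{(2)}a_k^{(2)}(\beta^2-\alpha\gamma)$. The differences occurring in it are tight and have doubles at $i$ and $k$. Take one with $j$ doubles. To write it as a term of $a_i^{(2)}a_k^{(2)}\beta^2$ or $a_i^{(2)}a_k^{(2)}\alpha\gamma$, we must split its other $j-2$ doubles and share out its singles, without cancellation. Whether there are $2u$ or $2u-1$ singles, this can be done in $\binom{2u}{u}$ ways for $\beta^2$ and in $\binom{2u}{u+1}$ ways for $\alpha\gamma$. The coefficient is therefore $\Cat_u$, and there are $(j)_2$ choices of $(i,k)$.
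\end{proof}

An ordered pair $(e,f)$ of orthogonal directions is \emph{blocked} at $c$ if no tight difference $\Delta=c'-c$ has $\langle\Delta,e\rangle=\langle\Delta,f\rangle=2$. Put $\theta=1-2/n$.

\begin{lemma}\label{blocked}
The mean proportion of pairs that are not blocked is at most $\theta$.
\end{lemma}
\begin{proof}
Let $U(c)=\{e: w(c,e)=0\}$. By Lemma~\ref{local}(4), the pair $(e,f)$ is blocked if $w(c,e)=\pm f$ or $w(c,f)=\pm e$. By Lemma~\ref{local}(1), this gives exactly $4(2n-|U(c)|)$ pairs.

The pair is also blocked if $w(c,e)=w(c^e,f)=0$, since two carries would then produce a tight difference of norm at most $2t$. Such a pair has not been counted already: if $w(c,f)=\pm e$, then $c+3e+3f-c^f\in\{2e,4e\}$, contrary to Lemma~\ref{pack}(2). The bijection $(c,e,f)\mapsto(c^e,-e,f)$ shows that the mean number of pairs of this second kind is the mean number of ordered orthogonal pairs in $U(c)$.

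A set of $m$ directions contains at least $m(m-2)$ such pairs, and at least $4$ if $m=3$. So it always contains at least $4m-8$. Thus on average at least $8n-8$ of the $4n(n-1)$ pairs are blocked.
\end{proof}

\begin{lemma}\label{upper}
Put $\tau_u=\sigma_{2u}+\sigma_{2u-1}$. Then
\begin{enumerate}
\item[(1)] $\sum_j(j)_2\,u\,p_j\le\Phi_2:=\theta\big((t)_2\sigma_t-(t-1)_2\sigma_{t-1}+(t-2)_2\sigma_{t-2}\big)$;
\item[(2)] $\sum_j(j)_3\frac{u(u-1)}{u+2}p_j\le\Phi_3:=\theta\big((t-1)_3\sigma_{t-1}-2(t-2)_3\sigma_{t-2}+3(t-3)_3\sigma_{t-3}\big)$ if $t\ge4$;
\item[(3)] $j!\,p_j\le\theta\,(t)_{j-1}\sigma_{t+2-j}$ for $2\le j\le t/2+1$;
\item[(4)] $u\,p_j\le\tau_u$ for $2\le j\le t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi(m,k,h)$ be the coefficient of $X^k$ in $(1+2X)^m(1+X)^{-h}$. We have
\begin{align}
\varphi(m,k,h)&=\varphi(m-1,k,h-1)+\varphi(m-1,k-1,h),\label{rec1}\\
\varphi(m,k,h)&=\varphi(m,k,h-1)-\varphi(m,k-1,h).\label{rec2}
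\end{align}
By \eqref{rec1} and induction, $\varphi(m,k,h)\ge0$ when $h\ge0$ and $m\ge k+h$. In this range \eqref{rec2} gives, with $q_k=\varphi(m,k,0)=2^k\binom mk$,
\begin{equation}\label{trunc}
\varphi(m,k,h)\le q_k,\qquad \varphi(m,k,1)\le q_k-q_{k-1}+q_{k-2},\qquad \varphi(m,k,2)\le q_k-2q_{k-1}+3q_{k-2}.
\end{equation}

Let $2\le l\le t/2+1$ and $s=t+2-2l$. Fix a centre $c$ and pairwise orthogonal directions $f_1,\dots,f_l$. Consider the vectors
\[v=2f_1+\dots+2f_l+z,\]
where $z$ is ternary, orthogonal to every $f_i$, and of weight $s$ or $s-1$.

\textbf{Claim.} At most $\varphi(n-l,s,l-1)$ of these vectors are parts of tight differences $c'-c$.

Given such a part, run the chains started at $f_1,\dots,f_l$ in turn. The support has size at most $t+1$ whenever a chain starts, so they all stop by Lemma~\ref{chain}. Initially only the coordinates of the $f_i$ are exposed. We expose an entry of $z$ when the vector $w$ of a carry first points to it. The process up to any stage is determined by the exposed entries, and every exposed coordinate currently has a nonzero entry. There are three kinds of step.
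\begin{itemize}
\item If $w$ points to an exposed coordinate, the step must be of type (iii). The chain continues and nothing is exposed.
\item If $w$ points to a new coordinate, then $\langle z,w\rangle=0$ and the chain stops, or $\langle z,w\rangle=-1$ and it continues.
\item If $w=0$, the chain stops. Since parts have norm at least $t+1$, this happens at most once, and only if $\|z\|=s$.
\end{itemize}
Consider a stage with $m$ unexposed coordinates and $h$ unfinished chains, at which the exposed entries of $z$ have weight $s-k$. Let $\varepsilon=1$ if a step with $w=0$ has occurred, and $\varepsilon=0$ otherwise. The inequality $m\ge k+h$ holds initially, because $n\ge t+2$, and every step preserves it.

We show by backward induction that at most $\varphi(m,k,h-1+\varepsilon)$ parts reach this stage. If $h=0$, this number counts all ways to fill the unexposed entries with weight $k$ or $k-1$ (when $\varepsilon=0$), or with weight $k$ (when $\varepsilon=1$). Steps of the first and third kinds leave the bound unchanged, and steps of the second kind are covered by \eqref{rec1}. At the initial stage we obtain the claim.

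Now let $\Delta$ be tight with $j\ge l$ doubles, and choose $f_1,\dots,f_l$ among them in one of $(j)_l$ ways. A part of the above form is obtained by splitting the other $j-l$ doubles and giving $u+l-1$ singles to $b$. If $\|\Delta\|=2t+1$, we may also give $u+l-2$ singles to $b$. In either case there are $\binom{2u}{u+l-1}$ parts. Each part determines $\Delta$, and $(f_1,f_2)$ is not blocked. Taking means and using Lemma~\ref{blocked}, we get
\[\sum_j(j)_l\binom{2u}{u+l-1}\frac{p_j}{\Cat_u}\le\theta\,2^l(n)_l\,\varphi(n-l,s,l-1).\]
Note that $2^l(n)_l\cdot2^k\binom{n-l}{k}=(k+l)_l\sigma_{k+l}$. With \eqref{trunc}, the cases $l=2,3$ give (1) and (2). For (3), take $l=j$ and keep only the term with index $j$. Its coefficient is $j!\binom{2u}{t}/\Cat_u=j!\,u!\,(u+1)!/(t!\,s!)$, and the right side is at most $\theta\sigma_{u+1}(u+1)!/s!$.

For (4), let $\Delta$ be tight with $j$ doubles. Delete the doubles and change the signs of $u-1$ singles; if $\|\Delta\|=2t+1$, we also allow $u-2$ sign changes. This gives $\binom{2u}{u-1}=u\Cat_u$ vectors $z\in S_{2u}\cup S_{2u-1}$ with $\Delta-z\in2B$. By Lemma~\ref{pack}(2), $c$ and $z$ determine $\Delta$.
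\end{proof}

\subsection{$2(n-t)\equiv0\pmod{t+1}$}
In this case Lemma~\ref{cong} shows that $Y[y]\ge0$ everywhere, with sum zero on each tile. So $Y[y]=0$ for all $y$, and $Y^2[c]=0$ for every centre $c$. By Lemma~\ref{catalan}, \emph{no tight difference has two doubles}.

\begin{lemma}\label{square}
Let $r=0$, and let $e\perp f$ be directions with $w(c,e)\perp f$ and $w(c,f)\perp e$. Then $w(c^e,f)=-w(c,e)$ and $w(c,f)=w(c,e)$.
\end{lemma}
\begin{proof}
Put $w=w(c,e)$ and $w'=w(c^e,f)$. If $w'=w\ne0$, put $w''=w((c^e)^f,-w)$; otherwise put $w''=0$. The vectors $e,f,w,w(c,f),w',w''$ involve at most five coordinates. Choose $z\in S_{t-2}$ vanishing on these coordinates, which is possible since $t=2$ or $n\ge2t\ge t+3$.

The centre covering $c+2e+2f+z$ is $c+\Delta$, where $\Delta=2e+2f+z+b$ and $b\in B$. If $\Delta$ were small, it would be tight, so the sum would have no cancellation and $\Delta$ would have two doubles. Hence $\langle b,e\rangle=1$ or $\langle b,f\rangle=1$. If only one of these holds, carrying in that direction gives a nonzero small difference of norm at most $2t$. Therefore both hold, and $\Delta=3e+3f+z+b'$ with $b'$ ternary and $\|b'\|\le t-2$.

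Carrying in direction $e$ and then $f$ gives the difference $z+b'-w-w'$, of norm at most $2t-2$. If it is small, it is zero, and then $\|b'\|\le t-2$ forces $w+w'=0$. If it is not small, then $w'=w\ne0$ and $b'=-w+b''$ with $\|b''\|\le t-3$. Carrying in direction $-w$ now gives the small difference $z+b''-w''$, which must be zero. Then $\|b''\|\ge t-2$, a contradiction.

Thus $w'=-w$. Applying this conclusion to $c^e$ and the directions $-e,f$ gives $w(c,f)=w$.
\end{proof}

\begin{lemma}\label{type}
Let $r=0$. For each centre $c$ there is a vector $w_c$, zero or a direction, such that $w(c,e)=w_c$ for $e\perp w_c$, and $w(c,e)=0$ for $e=\pm w_c$. Moreover, $w_{c^e}=-w_c$ for $e\perp w_c$, and $w_{c^e}=w_c$ for $e=\pm w_c$.
\end{lemma}
\begin{proof}
If every $w(c,e)$ is zero, take $w_c=0$. Otherwise let $w=w(c,e)\ne0$, and let $H$ be the set of directions orthogonal to $e$ and $w$. It involves $n-2\ge2$ coordinates. By Lemma~\ref{square}, $w(c,f)\in\{w,e,-e\}$ for $f\in H$. The same lemma then applies to any two orthogonal members of $H$, so $w(c,f)$ has a constant value $w_c\ne0$ on $H$.

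If $g\notin H$ is a direction orthogonal to $w_c$, choose $f\in H$ orthogonal to $w(c,g)$. Lemma~\ref{square} gives $w(c,g)=w_c$. If $g=\pm w_c$, then $w(c,g)=0$ by Lemma~\ref{local}(1). This proves the first assertion.

If $w_c=0$, then $w(c^e,f)=0$ for all $f\perp e$ by Lemma~\ref{square}, so $w_{c^e}=0$. Let $w_c\ne0$ and $e\perp w_c$. Then $w(c^e,-e)=-w_c$, so $w_{c^e}=-w_c$. It follows that $c^e\pm3w_c\in C$. Hence $w(c\pm3w_c,e)=w_c$, which gives the last assertion.
\end{proof}

Let $\chi_i(y)=1$ if $\sum_{k\ne i}y_k$ is odd, and $\chi_i(y)=0$ otherwise. The following lemma allows us to switch a tiling on one parity class.

\begin{lemma}\label{switch}
If a function $G$ on $\Z^n$ satisfies $B*G=0$ and $(1+a_i)*G=0$, then $B*(\chi_iG)=0$.
\end{lemma}
\begin{proof}
Write $B=S+(1+a_i)B_i$, where $S=\{v\in S_t: v_i=0\}$. Then $S*G=0$. Since $\chi_i$ is constant on each translate of $S$ and on each line parallel to $e_i$, both $S$ and $1+a_i$ annihilate $\chi_iG$.
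\end{proof}

\begin{proposition}\label{prop0}
If $r=0$, then $C$ is invariant under $6\Z^n$, and $(n,t)=(11,2)$.
\end{proposition}
\begin{proof}
Let $C_0=\{c: w_c=0\}$ and $C_i=\{c: w_c=\pm e_i\}$. By Lemma~\ref{type}, $C_0$ is invariant under $3\Z^n$, and $C_i$ is invariant under $3e_i$ and under $3e+3f$ for all directions $e,f\perp e_i$. This gives the first assertion. It also shows that $C_i'=C_i+3e$ does not depend on the direction $e\perp e_i$.

Put $G_i=1_{C_i'}-1_{C_i}$. Translation by $3e_i$ fixes $G_i$, and translation by $3e_k$, $k\ne i$, changes its sign. The function $1_C+\frac12\sum_iG_i$ is invariant under $3\Z^n$. So the $G_i$ are, up to a scalar, the components of $1_C$ belonging to $n$ distinct nontrivial characters of $3\Z^n/6\Z^n$. Since $B*1_C$ is constant, $B*G_i=0$ for each $i$.

As $c+3e+w_c\in C_i$ for $c\in C_i$ and $e\perp e_i$, the sets $C_i$ and $C_i'$ meet the same lines parallel to $e_i$. Each meets such a line in one residue class modulo $3$. Hence $(1+a_i)*G_i=0$. By Lemma~\ref{switch}, the function
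\[F=1_C+\sum_i\chi_iG_i=1_{C_0}+\sum_i\big((1-\chi_i)1_{C_i}+\chi_i1_{C_i'}\big)\]
satisfies $B*F=1$. It takes nonnegative integer values and is invariant under $3\Z^n$. So it is the indicator of the preimage of a perfect ternary code, and Theorem~\ref{hamming} applies.
\end{proof}

\subsection{$2(n-t)\not\equiv0,\pm1\pmod{t+1}$}
\begin{proposition}\label{propmid}
There is no tiling with $2\le r\le t-1$.
\end{proposition}
\begin{proof}
Here $t\ge3$, and \eqref{lower} gives $V\ge2(t-1)\sigma_t$. In $V=\sum_j(j)_2p_j$, write $1=\frac{2u}{t}+\frac{t-2u}{t}$. Parts (1) and (4) of Lemma~\ref{upper}, with $(j)_2\le t(t-1)$, give
\[V\le\frac2t\Phi_2+(t-1)E,\qquad E=\sum_{1\le u<t/2}(t-2u)\frac{\tau_u}{u}.\]
Since $n\ge2t$, Equation~\eqref{ratio} gives $\sigma_{k-1}/\sigma_k\le k/(2t+4)<1/2$ for $k\le t-1$. Hence $\Phi_2\le\theta(t-1)\big(t\sigma_t-\frac{t-2}{2}\sigma_{t-1}\big)$, and
\[2\sigma_t-\frac{2\Phi_2}{t(t-1)}\ge\frac4n\sigma_t+\theta\frac{t-2}{t}\sigma_{t-1}\ge\Big(\frac{4(t+1)}{t^2}+\frac{(t-1)(t-2)}{t^2}\Big)\sigma_{t-1}.\]
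So we obtain a contradiction once we show that
\begin{equation}\label{goal}
\frac{E}{\sigma_{t-1}}<1+\frac1t+\frac6{t^2}.
\end{equation}
For $2\le u<t/2$ we have
\[\frac{\tau_{u-1}/(u-1)}{\tau_u/u}\le\frac{u}{u-1}\cdot\frac{2u(2u-1)}{4(2u+3)^2}\le\frac14.\]

If $t$ is odd, the term with $u=(t-1)/2$ satisfies $\tau_u/u\le\frac{3(t+1)}{(t-1)(t+2)}\sigma_{t-1}$. For $t=3$ it is the only term, and \eqref{goal} holds. For $t\ge5$ we use $\sum_{k\ge0}(2k+1)4^{-k}=\frac{20}{9}$ to get $E/\sigma_{t-1}\le\frac{20(t+1)}{3(t-1)(t+2)}$. This equals $\frac{10}{7}<\frac{36}{25}$ for $t=5$, and is less than $1$ for $t\ge7$.

If $t$ is even, the term with $u=(t-2)/2$ satisfies $\tau_u/u\le\frac{3(t-1)}{2(t^2-4)}\sigma_{t-1}$. Since $\sum_{k\ge0}(2k+2)4^{-k}=\frac{32}{9}$, we get $E/\sigma_{t-1}\le\frac{16(t-1)}{3(t^2-4)}$. This equals $\frac43<\frac{13}{8}$ for $t=4$, and is less than $1$ for $t\ge6$.
\end{proof}

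\subsection{$2(n-t)\equiv\pm1\pmod{t+1}$}
Now $t$ is even, and \eqref{lower} gives $V\ge t\sigma_t$. We first show that $n$ is large, using the argument of Johnson's bound \cite{J62}.

\begin{lemma}\label{large}
If $t\ge4$ and $r\in\{1,t\}$, then $n\ge t(t+4)/2$.
\end{lemma}
\begin{proof}
Write $2(n-t)=\kappa(t+1)\pm1$. Then $\kappa$ is odd, and $\kappa\ge3$ because $n\ge2t$. It suffices to prove $\kappa\ge t+1$. Otherwise $\nu:=\sigma_{t+1}/\sigma_t=2(n-t)/(t+1)$ lies in the interval
\[I=\Big[3-\tfrac1{t+1},\ t-1+\tfrac1{t+1}\Big].\]

Fix a centre $c$. For $0\le j\le t$, let $N_j$ be $\binom{2u-1}{u}$ times the number of tight differences $c'-c$ of norm $2t+1$ with $j$ doubles. Counting their parts in $S_{t+1}$, and then their parts with one double and $t-1$ singles, gives
\[\sum_jN_j=\sigma_{t+1},\qquad \sum_jjN_j\le t\sigma_t.\]
Also $N_t\le2n$, because by Lemma~\ref{pack}(2) a difference $c'-c$ with $t$ doubles and one single is determined by that single.

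Let $N$ be the number of pairs $(z,P)\in S_{t-1}\times S_{t+2}$ with $c+z+P\in C$. For such a pair $z+P$ is tight and there is no cancellation, so $N=\sum_j\frac{u-1}{u+1}N_j$. We have $(t+2)\frac{u-1}{u+1}=t-\frac{2j}{u+1}$, and $u\ge2$ unless $j=t$. Therefore
\[(t+2)N\ge t\sigma_{t+1}-\tfrac23t\sigma_t-\tfrac23tn\ge(\nu-0.7)\,t\sigma_t,\]
where we used $\sigma_t\ge20n$. Since $t\sigma_t/\sigma_{t-1}=(t+1)\nu+2$, some $z$ belongs to
\[m\ge\frac{((t+1)\nu+2)(\nu-0.7)}{t+2}\]
pairs. View the corresponding vectors $P$ as sets of $t+2$ directions. They avoid the directions opposite to those of $z$, so they lie in a set of $M=2n-t+1=(t+1)(\nu+1)$ directions. Any two share at most one direction, by Lemma~\ref{pack}(1). The Cauchy--Schwarz inequality gives $m^2(t+2)^2/M\le m(t+2)+m(m-1)$, that is, $m((t+2)^2-M)\le M(t+1)$. Consequently
\begin{equation}\label{johnson}
h(\nu):=\frac{(t+1)\nu+2}{\nu+1}\,(\nu-0.7)\,\big((t+2)^2-(t+1)(\nu+1)\big)\le(t+2)(t+1)^2.
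\end{equation}

The three factors of $h$ are positive and concave on $I$, so $h$ is log-concave and takes its minimum at an endpoint. At the left endpoint,
\[h=\frac{(3t+4)(2.3t+1.3)(t^2+1)}{4t+3}.\]
For $t=4$ this is $2856/19>150$. For $t\ge6$ it is at least $\frac34\cdot2.15\cdot\frac{37}{56}(t+2)(t+1)^2>(t+2)(t+1)^2$. At the right endpoint,
\[h-(t+2)(t+1)^2=\frac{t+1}{t^2+t+1}\big(2t^4-6.1t^3-2.1t^2-9.2t-6.2\big),\]
which is positive for $t\ge4$. This contradicts \eqref{johnson}.
\end{proof}

\begin{proposition}\label{propend}
There is no tiling with $r\in\{1,t\}$.
\end{proposition}
\begin{proof}
We show that $V<t\sigma_t$. For $t=2$, Lemma~\ref{upper}(1) gives $V=2p_2\le2\theta\sigma_2<2\sigma_2$.

Let $t\ge4$, and put $m_l=\sum_j(j)_lp_j$. Since $t-1=u+(j-2)$, we have $(t-1)V\le\Phi_2+m_3$. Let $g(u)=\frac{u(u-1)}{u+2}$. For $j\ge3$,
\[g(t-2)-g(u)=(j-3)\Big(1-\frac6{t(u+2)}\Big)\le(j-3)\frac{(t-3)(t+2)}{t(t-1)}.\]
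So Lemma~\ref{upper}(2) gives $g(t-2)m_3\le\Phi_3+\frac{(t-3)(t+2)}{t(t-1)}m_4$, and hence
\begin{equation}\label{Vbound}
V\le\frac{\Phi_2}{t-1}+\frac{t\,\Phi_3}{(t-1)_3}+\frac{t+2}{(t-1)^2(t-2)}\,m_4.
\end{equation}

\textbf{Case 1: $t=4$.} By Lemma~\ref{upper}(4), $m_4=24p_4\le48n^2$. Then \eqref{Vbound} gives
\[3V\le\theta(12\sigma_4+6\sigma_3+2\sigma_2)+48n^2=12\sigma_4-4\big((n-1)(n-2)(2n-9)-12n^2\big).\]
Since $n\ge16$ by Lemma~\ref{large}, this is less than $12\sigma_4$.

\textbf{Case 2: $t\ge6$.} Put $\rho=\sigma_{t-3}/\sigma_{t-2}$ and $\lambda=(t-3)\rho$. Lemma~\ref{large} gives
\[\rho\le\frac{t-2}{t^2+2t+6}\le\frac2{27},\qquad \lambda\le\frac{t-4}{t+3},\]
and $\sigma_{k-1}/\sigma_k\le\rho$ for $k\le t-2$.

By Lemma~\ref{upper}(3), the terms of $m_4$ with $j\le t/2+1$ sum to at most $\theta(t)_3\sigma_{t-2}\exp(\lambda)$. For the other terms we use the bounds $(j)_4\tau_u/u$ from Lemma~\ref{upper}(4). The first of these, at $j=t/2+2$, is at most $\frac18t(t+2)(t+4)(1+\rho)\sigma_{t-2}$. Each later one is at most $6\rho^2$ times its predecessor, and $(1+\rho)/(1-6\rho^2)<9/8$. Substituting in \eqref{Vbound}, we get
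\begin{equation}\label{VK}
V\le\theta(t\sigma_t+2\sigma_{t-1})+(\theta K_1+K_2)\sigma_{t-2},
\end{equation}
where
\begin{align*}
K_1&=2-t+\frac4{t-1}+\frac{3t(t-4)(t-5)}{(t-1)(t-2)}\rho+\frac{t(t+2)}{t-1}\exp(\lambda),\\
K_2&=\frac9{64}\cdot\frac{t(t+2)^2(t+4)}{(t-1)^2(t-2)}\le\frac9{64}\Big(t+12+\frac{82}{t-2}\Big).
\end{align*}
The term of $K_1$ containing $\rho$ is at most $3(t-5)/(t+3)$. Further, $\exp(\lambda)\le1+\lambda+0.72\lambda^2$, and
\[\frac{t(t+2)}{t-1}=t+3+\frac3{t-1},\qquad \frac{t(t+2)}{t-1}\lambda\le t-4+\frac2{t-1},\qquad \frac{t(t+2)}{t-1}\lambda^2\le t-11+\frac{51}{t+3}.\]
Thus $0<K_1\le1.72t-3.92+\frac9{t-1}+\frac{12.72}{t+3}$, and
\[\theta K_1+K_2\le K:=1.861t-2.23+\frac9{t-1}+\frac{12.72}{t+3}+\frac{11.54}{t-2}.\]

On the other hand, by \eqref{ratio} and Lemma~\ref{large},
\[\frac{t\sigma_t-\theta(t\sigma_t+2\sigma_{t-1})}{\sigma_{t-2}}=\frac{4(n-2t+4)(n-t+2)}{n(t-1)}\ge L:=\frac{2(t^2+8)(t^2+2t+4)}{t(t+4)(t-1)}.\]
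For $t=6$ we have $K<15.1<L$. For $t\ge8$ we have
\[K\le1.861t-2.23+\frac{39}{t}<2t-2+\frac{30}{t}\le L,\]
where the last inequality is equivalent to $8t^2-66t+184\ge0$. Now \eqref{VK} gives $V<t\sigma_t$.
\end{proof}

\subsection{The case $(n,t)=(11,2)$}
\begin{proof}[Proof of Theorem~\ref{eleven}]
Here $r=0$, so every tiling is invariant under $6\Z^{11}$ by Proposition~\ref{prop0}. If $C$ is a lattice, then $w_c$ does not depend on $c$, and Lemma~\ref{type} forces $w_c=0$. So $C$ contains $3\Z^{11}$, and Theorem~\ref{hamming} applies. Conversely, the preimage $\Lambda$ of a Golay code is a lattice tiling \cite{WS22}.

The function $G=1_{\Lambda+e_{11}}-1_\Lambda$ satisfies the hypotheses of Lemma~\ref{switch} with $i=11$. Hence $B*(1_\Lambda+\chi_{11}G)=1$, which means that
\[C'=\{y\in\Lambda:\ y_1+\dots+y_{10}\text{ is even}\}\cup\{y+e_{11}:\ y\in\Lambda,\ y_1+\dots+y_{10}\text{ is odd}\}\]
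is a tiling. This set contains $0$ and $3e_1+e_{11}$, but neither $3e_1$ nor $6e_1+2e_{11}$. So it is not invariant under $3\Z^{11}$, and it is not a translate of a lattice.
\end{proof}

Propositions~\ref{prop0}, \ref{propmid} and \ref{propend} cover all values of $r$. Together with the tiling $\Lambda$, they prove Theorem~\ref{main}.

\end{document}
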